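\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Spectral radius bounds via last exits]{Spectral radius bounds for inhomogeneous random matrices via last exits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $n\times n$ random matrix whose entries are independent, symmetrically distributed and sub-Gaussian, with variances that are at most $\sigma_*^2$ and sum to at most $\sigma^2$ in each row. We give a short, self-contained proof that its spectral radius satisfies $\E\rho(A)\le\sigma+C\sigma_*\sqrt{\log n}$, where $C=\sqrt2$ for Gaussian entries. This contains Yi Han's theorem on the absence of outliers at the optimal sparsity. The proof turns each pair of paths in the trace expansion into a single path, which is then summed one vertex at a time. It also gives a sub-Gaussian tail bound. An appendix removes the symmetry assumption.
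\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{ij})=(b_{ij}g_{ij})$ be an $n\times n$ matrix, where the $b_{ij}$ are deterministic and the $g_{ij}$ are independent real or complex random variables with $\E g_{ij}=0$ and $\E|g_{ij}|^2=1$. The $g_{ij}$ need not have the same law, so we may absorb signs into them and take $b_{ij}\ge0$. Write $S=(s_{ij})=(b_{ij}^2)$ for the variance profile, which we assume is not zero. We wish to bound the spectral radius $\rho(A)$ in terms of two parameters
\begin{equation}\label{parameters}
\sigma_*:=\max_{i,j}b_{ij},\qquad \sigma\ge\max_i\Big(\sum_j s_{ij}\Big)^{1/2}.
\end{equation}
Any $\sigma$ that satisfies this inequality is allowed.

For i.i.d.\ entries of variance $1/n$, the bound $\rho(A)\le1+o(1)$ goes back to Geman \cite{Geman} and Bai and Yin \cite{BaiYin}. The moment assumptions were later relaxed in \cite{BCCT} and \cite{BCG}. For variances comparable to $1/n$, Alt, Erd\H{o}s and Kr\"uger \cite{AEK} located $\rho(A)$ near $\sqrt{\rho(S)}$. Sparse matrices with a fairly flat profile were treated by Benaych-Georges, Bordenave and Knowles \cite{BBK}, and Hachem and Louvaris \cite{HL} obtained asymptotic bounds for a broad class of profiles from the characteristic polynomial.

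What can be said when $S$ is arbitrary? Take Gaussian entries and a doubly stochastic profile. The operator norm bound of Bandeira and van Handel \cite{BvH} gives $\E\rho(A)\le2+o(1)$ when $\sigma_*\sqrt{\log n}\to0$. Han \cite[Theorem 1.1]{Han} replaced $2$ by $1$ in this whole range, and showed that the range cannot be enlarged. We know of no other proof of his theorem in its full generality. Our purpose is to give an elementary one. The results fall into three groups.
\begin{enumerate}
\item Theorem \ref{main} bounds $\E\rho(A)$ by $\sigma+C\sigma_*\sqrt{\log n}$. Han's theorem follows as Corollary \ref{han}.
\item Theorem \ref{large} is a large deviation inequality, which comes from the same computation.
\item Theorem \ref{small} extends the method to non-symmetric and sub-exponential entries. It is not used in (1) or (2).
\end{enumerate}

\subsection{The spectral radius at optimal sparsity}
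We assume that for some $L\ge1$ and all $i,j$,
\begin{equation}\label{moments}
g_{ij}\overset{\text{law}}{=}-g_{ij},\qquad \E|g_{ij}|^{2m}\le L^{m-1}(2m-1)!!\quad\text{for all }m\ge1,
\end{equation}
and we put
$$
\kappa:=\sigma_*\sqrt{3L-1}.
$$
Standard real and complex Gaussians satisfy \eqref{moments} with $L=1$. The sub-Gaussian condition $\E|g_{ij}|^{2m}\le(Km)^m$ of \cite{Han} gives the moment bound with $L=(\mathrm eK)^2$. Indeed $K\ge1$, and $(Km)^m\le(\mathrm eK)^m\,m!\le(\mathrm eK)^{2m-2}(2m-1)!!$ for $m\ge2$.

\begin{theorem}[Expected spectral radius]\label{main}
Under \eqref{moments},
$$
\E\rho(A)\le\sigma+\kappa\sqrt{\log n}.
$$
\end{theorem}

For Gaussian entries this reads $\E\rho(A)\le\sigma+\sigma_*\sqrt{2\log n}$, and neither coefficient can be lowered. The first is forced by the circular law for i.i.d.\ matrices, and the second by diagonal matrices with standard real Gaussian entries.

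\begin{corollary}[{Han \cite[Theorem 1.1]{Han}}]\label{han}
Suppose that the $g_{ij}$ are symmetric and that $\E|g_{ij}|^{2m}\le(Km)^m$ for all $m\ge1$. For $\epsilon>0$ put $\Lambda=\log n/\log(1+\epsilon)$. Then
\begin{equation}\label{hanbound}
\E\rho(A)\le(1+\epsilon)\big(\sigma+6\sigma_*\sqrt\Lambda\big)\bigg(1+C\frac{\sqrt{6\Lambda}}{\sqrt{(\sigma/\sigma_*)^2+6\Lambda}}\bigg),
\end{equation}
where $C$ depends only on $K$, and so is universal for Gaussian entries. For a sequence of such matrices with $K$ fixed and $\sigma_*\sqrt{\log n}\to0$, we have $\limsup_{n\to\infty}(\rho(A)-\sigma)\le0$ almost surely.
\end{corollary}

In \cite{Han}, $\sigma^2$ is the largest row or column sum of $S$, which is an admissible choice in \eqref{parameters}. (We follow the definition of $\sigma$ in the introduction and proofs of that paper; the square root is missing from the printed theorem.) The further assumptions made there are not needed: identical laws, $\sigma/\sigma_*\le n$, and rotational invariance in the complex case. Beyond Gaussian entries $C$ has to depend on $K$, as one sees from a diagonal matrix with entries $\pm\sqrt n$ with probability $1/(2n)$ each and $0$ otherwise.

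\subsection{Large deviation bounds}
The spectral radius is not a Lipschitz function of the entries, so a tail bound does not follow from Theorem \ref{main} by concentration of measure. We get one because our moment estimate holds for all powers of $A$.

\begin{theorem}[Large deviations]\label{large}
Under \eqref{moments}, for every $r>1$,
\begin{equation}\label{rate}
\Prob(\rho(A)\ge r\sigma)\le n\exp\Big(-\frac{\sigma^2}{\kappa^2}\big(r^2-1-2\log r\big)\Big).
\end{equation}
In particular, $\Prob(\rho(A)\ge\sigma+u)\le n\exp(-u^2/\kappa^2)$ for every $u>0$.
\end{theorem}

For Gaussian entries and doubly stochastic $S$, a tail exponent of order $\min(u^2,u^3)/\sigma_*^2$ was derived from free probability in \cite[Theorem 1.10]{Han}. When $L=1$, $s_{ij}=1/n$ and $\sigma=1$, the rate in \eqref{rate} is $\frac n2(r^2-1-2\log r)$. Han \cite[Theorem 1.2]{HanLD} recently proved that this is the exact rate for real i.i.d.\ entries satisfying \eqref{moments} with $L=1$. His upper bound compares moments of matrix powers with those of the Gaussian ensemble.

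\subsection{Deviation bounds without symmetry}
In the last result, the row sum condition is relaxed to the long-time control introduced in \cite[Definition 1.3]{Han}.

\begin{theorem}[Non-symmetric entries]\label{small}
Let $\alpha\in\{\frac12,1\}$, $B,M\ge1$ and $\underline\sigma>0$. Suppose that for all $i,j$,
$$
\E|g_{ij}|^l\le B^l(l!)^\alpha\quad(l\ge3),\qquad \sum_v(S^l)_{iv}\le M\underline\sigma^{2l}\quad(l\ge1).
$$
Then there are $C_0,c>0$, depending only on $B$ and $M$, such that for all $u>0$,
$$
\Prob(\rho(A)\ge\underline\sigma+u\sigma_*)\le C_0\,n\exp(-cu^{1/\alpha}).
$$
\end{theorem}

With $\alpha=\frac12$, $\underline\sigma=\sigma$ and $M=1$, this rules out outliers for all centered sub-Gaussian entries when $\sigma_*\sqrt{\log n}\to0$. Without symmetry, \cite{Han} requires $\sigma_*\log n\to0$. The case $\alpha=1$, $u=\underline\sigma t$ is the small deviation inequality \cite[Theorem 1.6]{Han}, with the exponent $c\underline\sigma t$ obtained in its proof. We do not address the heavy-tailed results of \cite{Han}.

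\subsection{Methods and related work}
As in \cite{Geman,BaiYin,Han}, we start from $\rho(A)^{2p}\le\Tr A^p(A^*)^p$, a sum over pairs of paths with the same endpoints. Han reduces this sum to the i.i.d.\ case by the comparison of \cite{BvH}. He then adapts the diagram enumeration of Feldheim and Sodin \cite{FS}, with separate arguments for backtracking, loops, non-Gaussian laws and complex entries.

We need neither the reduction nor the enumeration. We pair up equal steps and keep the \emph{later} step of each pair. This preserves the last exit from every vertex, which forces the remaining steps to form one path. The number of preimages of that path is bounded by a product over its vertices, and this product can be summed directly.

The ingredients have a history. Describing a path by the order of its exits from each vertex, and the argument with last exits in Lemma \ref{lastexit}, come from the proof of the BEST theorem on Eulerian circuits \cite{BEST}. Exit orders were used to count even paths, with a cruder bound, in \cite[Lemma 2.2]{BCCT}. Recording half of the steps and tracking their self-intersections is the approach of Sinai and Soshnikov \cite{SS}. It is also used in \cite[Sections 2.1 and 3.2]{Han}, where the recorded steps break into several paths. What we add is the halving map of Section \ref{sectionmoments} and the product bound that it yields.

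\section{Moment expansion for an arbitrary profile}\label{sectionmoments}

\subsection{Paths and exit lists}
A \emph{path} $R:i\to j$ of length $p$ is a sequence $(v_0,\dots,v_p)$ in $[n]$ with $v_0=i$ and $v_p=j$. Its \emph{steps} are the directed edges $(v_{t-1},v_t)$. Loops and repetitions are allowed. For any sequence $W$ of steps, the \emph{exit list} $W_v$ is the subsequence of steps that leave $v$.

For two paths $P,Q:i\to j$ of length $p$, let $PQ$ be the sequence of the steps of $P$ followed by those of $Q$. Given $i$ and $p$, the lists $(PQ)_v$ determine $P$ and $Q$: start at $i$, always take the first unused step in the list of the current vertex, and restart from $i$ after $p$ steps.

\begin{lemma}[Last exits]\label{lastexit}
Let $P,Q:i\to j$, and let $T$ be a subsequence of $PQ$ such that
\begin{enumerate}
\item[(a)] $T$ contains the last step of every nonempty list $(PQ)_v$;
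\item[(b)] for every $v$, the number of steps of $T$ leaving $v$ minus the number entering $v$ is $\mathbf 1_{v=i}-\mathbf 1_{v=j}$.
\end{enumerate}
Then there is a path $R:i\to j$ with $R_v=T_v$ for all $v$.
\end{lemma}

\begin{proof}
Start at $i$ and always take the first unused step of $T_v$, where $v$ is the current vertex, until there is none. By (b) the resulting path $R$ can only stop at $j$. Hence the unused steps of $T$ enter each vertex as often as they leave it.

Let $U$ be the set of vertices left by some unused step of $T$, so that $j\notin U$. Suppose $U\ne\emptyset$, and let $(v,w)$ be the last step of $PQ$ with $v\in U$. By (a) it is the last step of $T_v$, so it is unused, and therefore $w\in U$. Since $w\ne j$, this step ends neither $P$ nor $Q$. So the next step of $PQ$ leaves $w\in U$, a contradiction.
\end{proof}

\subsection{The moment estimate}

\begin{proposition}\label{trace}
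Under \eqref{moments}, for every $p\ge1$,
$$
\E\Tr A^p(A^*)^p\le n\prod_{t=0}^{p-1}(\sigma^2+t\kappa^2).
$$
\end{proposition}

\begin{proof}
\textbf{Step 1: Pairing equal steps.}
Fix $i,j$ and let $a(P)$ be the product of the entries of $A$ along $P$. Then
$$
\E|(A^p)_{ij}|^2=\sum_{P,Q:i\to j}\E\big[a(P)\overline{a(Q)}\big],
$$
where both paths have length $p$. By independence and symmetry, a term vanishes unless each edge $e$ occurs an even number $2m_e$ of times in $PQ$. In that case \eqref{moments} bounds its modulus by
$$
\omega(m)\prod_e(2m_e-1)!!,\qquad\text{where }\ \omega(m):=\prod_{e:\,m_e\ge1}s_e^{m_e}L^{m_e-1}
$$
and $(-1)!!=1$. The product of double factorials counts the families $\pi=(\pi_v)$ in which $\pi_v$ is a perfect matching of the positions $1,2,\dots$ of the list $(PQ)_v$, and matched positions hold the same edge. Thus $\E|(A^p)_{ij}|^2\le\sum_{(P,Q,\pi)}\omega(m)$.

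\textbf{Step 2: From two paths to one.}
Given $(P,Q,\pi)$, keep the later step of each matched pair. The kept steps satisfy (a). They satisfy (b) because every multiplicity has been halved. Lemma \ref{lastexit} turns them into a path $R:i\to j$ of length $p$, with edge multiplicities $m(R)=m$.

The map $(P,Q,\pi)\mapsto(R,\pi)$ is injective. Indeed, $\pi_v$ tells us which positions of $(PQ)_v$ were kept, the list $R_v$ fills these positions in order, and every other position is a copy of its partner. If $R$ leaves $v$ exactly $d_v$ times, then $\pi_v$ is one of the $(2d_v-1)!!$ perfect matchings of $\{1,\dots,2d_v\}$. Summing over $i$ and $j$, we obtain
\begin{equation}\label{onepath}
\E\Tr A^p(A^*)^p\le\sum_{R=(v_0,\dots,v_p)}\omega(m(R))\prod_v(2d_v-1)!!.
\end{equation}

\textbf{Step 3: Summing one vertex at a time.}
Let
\begin{equation}\label{visits}
\ell_t:=\#\{0\le t'<t:\ v_{t'}=v_t\},
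\end{equation}
so that $\prod_v(2d_v-1)!!=\prod_{t=1}^{p-1}(2\ell_t+1)$. The weight $\omega$ has one factor $L$ for each step $(v_t,v_{t+1})$ that repeats an earlier edge. Such a step has $\ell_t\ge1$, and then $L(2\ell_t+1)\le1+(3L-1)\ell_t$. For the other steps we use $2\ell_t+1\le1+(3L-1)\ell_t$. So the summand in \eqref{onepath} is at most
$$
s_{v_{p-1}v_p}\prod_{t=1}^{p-1}s_{v_{t-1}v_t}\big(1+(3L-1)\ell_t\big)\le s_{v_{p-1}v_p}\prod_{t=1}^{p-1}\big(s_{v_{t-1}v_t}+\kappa^2\ell_t\big).
$$
For fixed $v_0,\dots,v_{t-1}$ we have $\sum_{v_t}s_{v_{t-1}v_t}\le\sigma^2$ and $\sum_{v_t}\ell_t=t$. Summing over $v_p,v_{p-1},\dots,v_0$, in this order, proves the claim.
\end{proof}

\begin{example}
For $P=(1,2,2,2)$ and $Q=(1,1,1,2)$, the kept steps are $(2,2)$, $(1,1)$, $(1,2)$, and $R=(1,1,2,2)$. Had we kept the earlier steps, the walk would leave $1$ at once and miss the loop there. For a diagonal matrix with standard real Gaussian entries, both sides of Proposition \ref{trace} equal $n(2p-1)!!$.
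\end{example}

\section{Convergence and large deviations}

We have $\rho(A)^{2p}\le\|A^p\|^2\le\Tr A^p(A^*)^p$. Proposition \ref{trace} and the binomial series therefore give, for $0<x<1$,
\begin{equation}\label{mgf}
\E\exp\Big(\frac{x\rho(A)^2}{\kappa^2}\Big)\le n\sum_{p\ge0}\frac{x^p}{p!}\prod_{t=0}^{p-1}\Big(\frac{\sigma^2}{\kappa^2}+t\Big)=n(1-x)^{-\sigma^2/\kappa^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Jensen's inequality to \eqref{mgf} and use $-\log(1-x)\le x/(1-x)$. This gives
$$
(\E\rho(A))^2\le\frac{\kappa^2\log n}{x}+\frac{\sigma^2}{1-x}.
$$
The infimum of the right side over $0<x<1$ is $(\sigma+\kappa\sqrt{\log n})^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Markov's inequality and \eqref{mgf} with $x=1-r^{-2}$ give \eqref{rate}. For the second bound take $r=1+u/\sigma$ and use $r^2-1-2\log r\ge(r-1)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{han}]
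Note that $\sigma+6\sigma_*\sqrt\Lambda\ge\sigma_*\sqrt{(\sigma/\sigma_*)^2+6\Lambda}$ and $(1+\epsilon)\sqrt\Lambda\ge\sqrt{\log n}$. So the right side of \eqref{hanbound} is at least
$$
\sigma+(6+\sqrt6\,C)\,\sigma_*\sqrt{\log n}.
$$
By Theorem \ref{main}, \eqref{hanbound} holds with $C=\sqrt L=\mathrm eK$, and for Gaussian entries with any $C\ge0$. By Theorem \ref{large}, $\Prob(\rho(A)\ge\sigma+\kappa\sqrt{3\log n})\le n^{-2}$. The almost sure statement follows from the Borel--Cantelli lemma.
\end{proof}

\appendix

\section{Entries without symmetry}

We prove Theorem \ref{small}; nothing above depends on this appendix. Odd multiplicities now contribute, so we halve them up to rounding.

For a path $R=(v_0,\dots,v_q)$ with edge multiplicities $m$, define $d_v$ and $\ell_t$ as in Section \ref{sectionmoments}, and write $b^m=\prod_eb_e^{m_e}$. Let $k$ be the number of times $t\le q$ with $\ell_t\ge1$. The path visits $q+1-k$ vertices, so $k$ depends only on $m$. It leaves all but at most one of them, so
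\begin{equation}\label{excess}
\sum_{e:\,m_e\ge1}(m_e-1)\le\sum_{v:\,d_v\ge1}(d_v-1)\le k.
\end{equation}
Put $D=16B^3$ and $F(m)=D^kb^m\prod_vd_v!$.

\begin{proof}[Proof of Theorem \ref{small}]
\textbf{Step 1: Rounding.}
Fix $i,j$ and paths $P,Q:i\to j$ of length $p$, and let $\nu_e$ be the multiplicity of $e$ in $PQ$. The entries are centered, so we may assume that no $\nu_e$ equals $1$.

The edges with $\nu_e$ odd, with their directions ignored, form a multigraph in which all degrees are even. Split it into cycles and orient each cycle. Set $\eta_e=1$ or $-1$ according to whether $e$ agrees with this orientation, and set $\eta_e=0$ if $\nu_e$ is even. Then $\eta$ is a circulation: its inflow equals its outflow at every vertex. Put
$$
m=(\nu+\eta)/2,\qquad m'=(\nu-\eta)/2.
$$
Both are positive integers on every edge of $PQ$. The last $m_e$ occurrences of each edge $e$ satisfy (a) and (b), so Lemma \ref{lastexit} turns them into a path $R$ with multiplicities $m$ and length $q\le2p$. In the same way $m'$ is the multiplicity vector of a path, with parameters $d'_v$ and $k'$. For each $\nu$ we fix one such $\eta$, with its sign chosen so that $F(m')\le F(m)$.

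\textbf{Step 2: Counting preimages.}
Given $R$ and $m'$, a nonempty list $(PQ)_v$ is recovered by ordering its $d_v'$ deleted steps and choosing their positions. The last position is never deleted, and $\binom{d_v+d_v'-1}{d_v'}\le2^{d_v+d_v'-2}$. By \eqref{excess}, the number of pairs $(P,Q)$ that lead to $(R,m')$ is at most
$$
2^{k+k'}\prod_vd'_v!\Big/\prod_em'_e!.
$$
Since $\nu_e!\le2^{\nu_e}m_e!\,m'_e!\le4^{\nu_e}(m'_e!)^2$, and $\nu_e\le3(\nu_e-2)$ when $\nu_e\ge3$, both values of $\alpha$ give
$$
\E|g_e|^{\nu_e}\le(2B)^{3(\nu_e-2)}\,m'_e!\,(m_e!)^{2\alpha-1}.
$$
This is also true when $\nu_e=2$. By \eqref{excess}, the numbers $\nu_e-2$ sum to at most $k+k'$ over the edges of $PQ$, and $\prod_em_e!\le(k+1)!\le2^kk!$. So these pairs contribute at most
$$
2^k(k!)^{2\alpha-1}D^kb^mF(m')\le(2D^2)^k(k!)^{2\alpha-1}b^{2m}\prod_vd_v!.
$$
The steps by which $R$ enters new vertices form a spanning tree of its graph, and $R$ has at most $k$ other edges. A circulation is determined by its values off a spanning tree. Hence, given $R$, there are at most $3^k$ choices of $m'=m-\eta$. As $\prod_vd_v!\le\prod_{t=1}^q(\ell_t+1)$, we conclude that
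\begin{equation}\label{roundedpath}
\E\Tr A^p(A^*)^p\le\sum_{q=1}^{2p}\ \sum_{R=(v_0,\dots,v_q)}(6D^2)^k(k!)^{2\alpha-1}\prod_{t=1}^qs_{v_{t-1}v_t}(\ell_t+1).
\end{equation}

\textbf{Step 3: Summing over the path.}
By scaling we may take $\sigma_*=1$. Let $\tau\ge\underline\sigma$ and apply \eqref{roundedpath} to $A/\tau$. Fix $q$, $v_0$ and the set of $k$ times with $\ell_t\ge1$; there are at most $(2p)^k/k!$ such sets. Now sum backwards in time. At each of these times $\ell_t+1\le2\ell_t$, so the sum over $v_t$ is at most $2t/\tau^2\le4p/\tau^2$. The other times form at most $k+1$ intervals. Each interval contributes at most a row sum of a power of $S/\tau^2$, hence at most $M$. With $H=48D^2M$ we get
\begin{equation}\label{series}
\E\big(\rho(A)/\tau\big)^{2p}\le2pnM\sum_{k\ge0}(Hp^2/\tau^2)^k\,(k!)^{2\alpha-2}.
\end{equation}

\textbf{Step 4: The tail bound.}
The hypothesis on $S$ always holds with $\sqrt n$ in place of $\underline\sigma$, so we may assume $\underline\sigma\le\sqrt n$. By enlarging $C_0$ we may also assume $u\ge16H$. Choose
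$$
\tau=\underline\sigma+u/2,\qquad y=u^{1/\alpha-1}/(8H),\qquad p=\lfloor y\tau\rfloor.
$$
Then $y\tau\ge1$, so $y\tau/2\le p\le u^2\sqrt n$. The series in \eqref{series} is at most $\exp(Hy^2)$ if $\alpha=\frac12$, and at most $2$ if $\alpha=1$. Since $u/(2\tau)\le1$,
$$
\Big(\frac{\underline\sigma+u}{\tau}\Big)^{-2p}=\Big(1+\frac u{2\tau}\Big)^{-2p}\le\exp\Big(-\frac{pu}{2\tau}\Big)\le\exp\Big(-\frac{yu}4\Big).
$$
In both cases Markov's inequality gives
$$
\Prob(\rho(A)\ge\underline\sigma+u)\le4Mu^2n^{3/2}\exp\big(-u^{1/\alpha}/(64H)\big).
$$
A probability is at most its own $2/3$ power, which turns $n^{3/2}$ into $n$. Absorbing the power of $u$ into the exponential finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEST} T. van Aardenne-Ehrenfest and N. G. de Bruijn, \emph{Circuits and trees in oriented linear graphs}, Simon Stevin \textbf{28} (1951), 203--217.

\bibitem{AEK} J. Alt, L. Erd\H{o}s and T. Kr\"uger, \emph{Spectral radius of random matrices with independent entries}, Probab. Math. Phys. \textbf{2} (2021), 221--280.

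\bibitem{BaiYin} Z. D. Bai and Y. Q. Yin, \emph{Limiting behavior of the norm of products of random matrices and two problems of Geman--Hwang}, Probab. Theory Related Fields \textbf{73} (1986), 555--569.

\bibitem{BvH} A. S. Bandeira and R. van Handel, \emph{Sharp nonasymptotic bounds on the norm of random matrices with independent entries}, Ann. Probab. \textbf{44} (2016), 2479--2506.

\bibitem{BBK} F. Benaych-Georges, C. Bordenave and A. Knowles, \emph{Spectral radii of sparse random matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 2141--2161.

\bibitem{BCCT} C. Bordenave, P. Caputo, D. Chafa\"i and K. Tikhomirov, \emph{On the spectral radius of a random matrix: an upper bound without fourth moment}, Ann. Probab. \textbf{46} (2018), 2268--2286.

\bibitem{BCG} C. Bordenave, D. Chafa\"i and D. Garc\'ia-Zelada, \emph{Convergence of the spectral radius of a random matrix through its characteristic polynomial}, Probab. Theory Related Fields \textbf{182} (2022), 1163--1181.

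\bibitem{FS} O. N. Feldheim and S. Sodin, \emph{A universality result for the smallest eigenvalues of certain sample covariance matrices}, Geom. Funct. Anal. \textbf{20} (2010), 88--123.

\bibitem{Geman} S. Geman, \emph{The spectral radius of large random matrices}, Ann. Probab. \textbf{14} (1986), 1318--1328.

\bibitem{HL} W. Hachem and M. Louvaris, \emph{On the spectral radius and the characteristic polynomial of a random matrix with independent elements and a variance profile}, arXiv:2501.03657 (2025).

\bibitem{Han} Y. Han, \emph{Spectral radius concentration for inhomogeneous random matrices with independent entries}, arXiv:2501.01079 (2025).

\bibitem{HanLD} Y. Han, \emph{Large deviations of the spectral radius of iid subgaussian random matrices}, arXiv:2610.05498 (2026).

\bibitem{SS} Ya. Sinai and A. Soshnikov, \emph{Central limit theorem for traces of large random symmetric matrices with independent matrix elements}, Bol. Soc. Brasil. Mat. \textbf{29} (1998), 1--24.

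\end{thebibliography}

\end{document}
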